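\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\check H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Free discs, Suslinian open sets and minimality]
{Minimal maps on spaces with a free disc\\ or a Suslinian open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimal maps, not assumed invertible, on continua of which only one open subset is known. If this subset is a disc, then the map is shift equivalent to a minimal map of the torus or the Klein bottle, and the continuum is a quotient of that surface. This yields a complete list of the connected two-dimensional polyhedra that admit minimal maps. If the open subset is Suslinian, then the map is a monotone extension of an irrational rotation with only countably many nondegenerate fibres. In particular, the circle is the only locally connected Suslinian curve admitting a minimal map.
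\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A compact metrizable space is called \emph{minimal} if it carries a continuous selfmap all of whose orbits are dense. Deciding which spaces are minimal is a basic problem of topological dynamics, and it has been settled for only a few classes of spaces. For a minimal homeomorphism one open set says a great deal, because its images cover the space. For instance, if one open set is Euclidean, then the space is a manifold. Non-invertible maps do not transport local structure in this way, and indeed the torus with two points identified is minimal \cite{BKS}.

Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS} discovered that in dimension one the conclusion survives. A minimal space with a \emph{free interval}, that is, an open subset homeomorphic to $\mathbb R$, is a finite union of circles. The present paper determines what a single open set forces in two much wider situations. In the first the interval is replaced by a disc. In the second it is replaced by an arbitrary set that has no room for uncountably many disjoint continua.

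\begin{definition}
A \emph{free disc} of a space $X$ is an open subset of $X$ homeomorphic to $\mathbb R^2$.
\end{definition}

\begin{definition}
A set is \emph{Suslinian} if every family of pairwise disjoint nondegenerate continua contained in it is countable.
\end{definition}

Every two-dimensional finite CW complex has a free disc. The Suslinian continua include all graphs, dendrites, regular curves, hereditarily locally connected continua and rational curves. They need not be locally connected.

Apart from \cite{DSS}, the closest earlier results known to us are the following.

\begin{itemize}
\item The only connected $2$-manifolds admitting minimal maps are the torus and the Klein bottle (Blokh, Oversteegen and Tymchatyn \cite{BOT05}). A proper minimal set of a selfmap of a compact connected $2$-manifold is nowhere dense (Kolyada, Snoha and Trofimchuk \cite{KST08}).
\item The circle is the only nondegenerate minimal continuum among local dendrites \cite{BDHSS} and, more generally, among finitely Suslinian continua (Daghar \cite{Da}). For a locally connected Suslinian continuum, Daghar shows that a minimal map is either weakly mixing or semiconjugate to an irrational rotation.
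\item A \emph{homeomorphism} of a nondegenerate Suslinian continuum has zero entropy and is not weakly mixing \cite{Ind}. For minimal sets of groups of homeomorphisms of regular curves see \cite{SWY}.
\end{itemize}

We now state the main results. All maps are continuous, and the remaining terminology is explained in Section~\ref{S:prelim}. The first theorem says that, whatever the rest of the space looks like, a free disc reduces minimal dynamics to dynamics on a closed surface.

\begin{thmA}[\textbf{Minimal continua with a free disc}]
Let $X$ be a continuum with a free disc and let $f\colon X\to X$ be minimal. Then there are a torus or Klein bottle $\Sigma$, a minimal cell-like map $g\colon\Sigma\to\Sigma$, an integer $N\ge1$ and surjections $p\colon\Sigma\to X$, $q\colon X\to\Sigma$ such that
\[
 p\circ g=f\circ p,\qquad q\circ f=g\circ q,\qquad
 q\circ p=g^N,\qquad p\circ q=f^N .
\]
The map $p$ is light and almost one-to-one, and it is a homeomorphism over every free disc of $X$.
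\end{thmA}

The four identities say that $f$ and $g$ are \emph{shift equivalent}. In particular their natural extensions are conjugate, so they have the same entropy and isomorphic simplices of invariant measures. The space $X$ is obtained from $\Sigma$ by identifying points within the fibres of $g^N$.

For polyhedra the possible identifications can be listed. Call a compact metrizable space $X$ a \emph{pinched torus} if there are a finite tree $T$ in the torus $\Sigma$ and a surjection $p\colon\Sigma\to X$ such that $p^{-1}(p(s))=\{s\}$ for all $s\notin T$. Define a \emph{pinched Klein bottle} in the same way. Thus one may identify finitely many points, or glue two disjoint arcs together, or do nothing at all.

\begin{thmB}[\textbf{Classification of minimal polyhedra}]
Let $X$ be a compact connected polyhedron with a free disc, for instance one of dimension two. Then $X$ admits a minimal map if and only if it is a pinched torus or a pinched Klein bottle.
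\end{thmB}

We also describe all minimal sets with nonempty interior in two-dimensional polyhedra (Corollary~\ref{C:sets2}). The classification of compact minimal $2$-manifolds from \cite{BOT05} and the theorem of \cite{KST08} are special cases.

The third theorem concerns dimension one.

\begin{thmC}[\textbf{Minimal continua with a Suslinian open set}]
Let $X$ be a nondegenerate continuum with a nonempty open Suslinian subset and let $f\colon X\to X$ be minimal. Then there is a factor map $\pi$ from $(X,f)$ onto an irrational rotation of the circle such that all fibres of $\pi$ are connected and all but countably many are singletons. If $X$ is arcwise connected (in particular, if it is locally connected) or has a free interval, then $\pi$ is a homeomorphism.
\end{thmC}

Every invariant measure of such a map is carried by the singleton fibres. Hence $f$ is uniquely ergodic and has zero entropy. Theorem~C removes both the local connectedness and the weakly mixing alternative from the result of \cite{Da}. The theorem of \cite{Ind} is of no help for non-invertible maps, as the tent map shows, so minimality has to enter in an essential way. Nondegenerate fibres do occur: one can replace the points of an orbit of a rotation by arcs approached as in the $\sin(1/x)$ curve, by the technique of \cite{DST}. Corollary~\ref{C:sets1} gives the corresponding trichotomy for minimal sets.

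The two hypotheses do not cover all plane continua. In particular, we do not decide whether the Sierpi\'nski carpet admits a minimal map. It admits no minimal homeomorphism \cite{AO}.

Let us indicate the methods and their origin. As in \cite{BOT05}, we factor iterates into monotone and light parts, and we use the theorem of \cite{BOT06} on light almost one-to-one maps. The surgery on fibres goes back to Roberts and Steenrod \cite{RS}. The new point in Theorem~A is that no surface is given. We build one by pushing the free disc forward, and show that it is reproduced by the dynamics. In Theorem~C we construct an orbit avoiding an open set, following an idea of Ma\~n\'e \cite{Ma} and Kato \cite{Ka}; compare also \cite{Da}. Their expansiveness assumption is replaced by a property that we extract from a smallest invariant family of subcontinua. The final passage to a monotone factor is in the spirit of \cite{HJ} and \cite{Da}.

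Section~\ref{S:prelim} collects known facts. In Section~\ref{S:fibres} we compute local degrees inside a free disc. Theorem~A is proved in Section~\ref{S:resol} and Theorem~B in Section~\ref{S:poly}. Sections~\ref{S:families} and~\ref{S:susl} are independent of the three preceding ones and contain the proof of Theorem~C.

\section{Preliminaries}\label{S:prelim}

All spaces are separable and metrizable. A \emph{continuum} is a nonempty compact connected space. A \emph{fibre} of a map is the preimage of a point. A map is \emph{proper} if preimages of compact sets are compact, \emph{monotone} if its fibres are connected, and \emph{light} if its fibres are totally disconnected. A map $\psi$ is \emph{almost one-to-one} if the points $s$ with $\psi^{-1}(\psi(s))=\{s\}$ are dense in its domain.

Every proper surjection of locally compact spaces is a proper monotone map followed by a proper light map. The \emph{middle space} of this factorization is the space of components of fibres. We use standard facts of continuum theory as in \cite{Na}. In particular, a nondegenerate continuum that meets an open set $O$ contains a nondegenerate subcontinuum of $O$.

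A set $A$ is \emph{invariant} for $f$ if $f(A)\subseteq A$. Let $f\colon X\to X$ be minimal, with $X$ compact. Then $f$ is onto, and for every nonempty open $U$ there is $N$ such that any $N$ consecutive points of any orbit include a point of $U$. Consequently,
\begin{equation}\label{E:cover}
 \text{if $A$ has nonempty interior, then } X=A\cup f(A)\cup\dots\cup f^{N}(A)
 \text{ for some } N.
\end{equation}
Put
\[
 X_0=\{x\in X:\ f^{-n}(f^m(x)) \text{ is a singleton for all } m,n\ge0\}.
\]
Note that $f^{-1}(X_0)=X_0$ and that $f$ is injective on $X_0$.

\begin{lemma}[\cite{KST01}, \cite{Ye}]\label{L:min}
Let $f$ be a minimal map of a compact space $X$. Images and preimages of nowhere dense sets under $f$ are nowhere dense, and $X_0$ is residual. If $X$ is connected, then $f^n$ is minimal for every $n\ge1$.
\end{lemma}

A \emph{surface} is a $2$-manifold without boundary, possibly noncompact, disconnected or empty. Cohomology is \v Cech cohomology with coefficients in $\mathbb Z_2$, and degrees are taken modulo $2$. A proper map from a surface to a connected surface has a degree, and it is onto if the degree is $1$. If some fibre is a single point $s$, then the degree equals the local degree at $s$.

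A continuum in a surface is \emph{cell-like} if it has arbitrarily small disc neighbourhoods. A closed nowhere dense subset of a surface has dimension at most one. A nowhere dense continuum $C$ in a surface is cell-like if and only if $\cH^1(C)=0$. In the plane this means that $C$ does not separate. A \emph{cell-like map} is a proper surjection with cell-like fibres.

\begin{lemma}[Moore; see {\cite[\S25]{Dav}}]\label{L:moore}
Let $\kappa\colon S\to Y$ be a cell-like map of a surface onto a locally compact metric space. Then $Y$ is a surface, and for every continuous $\varepsilon\colon Y\to(0,\infty)$ there is a homeomorphism $\kappa'\colon S\to Y$ with $d(\kappa'(s),\kappa(s))<\varepsilon(\kappa(s))$ for all $s$. In particular, $\kappa$ has degree $1$ over every connected open set.
\end{lemma}

\begin{lemma}[\cite{BOT06}]\label{L:bot}
A light almost one-to-one map from a surface into a surface is an open embedding.
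\end{lemma}

\begin{lemma}[\cite{Fu}]\label{L:fuller}
A homotopy self-equivalence of a compact polyhedron with nonzero Euler characteristic has a periodic point.
\end{lemma}

\begin{lemma}[\cite{Br}]\label{L:brown}
The inverse limit of a sequence of compact metric spaces whose bonding maps are uniform limits of homeomorphisms is homeomorphic to each of these spaces.
\end{lemma}

\begin{lemma}[Pontryagin; see {\cite[Chapter~8]{HM}}]\label{L:pontr}
A compact, connected, locally connected metrizable abelian group is a finite or countable product of circles.
\end{lemma}

\section{Fibres and local degrees}\label{S:fibres}

We need to know that a minimal map cannot collapse the boundary of a small disc. This follows from the next lemma, whose first assertion is classical for homeomorphisms.

\begin{lemma}\label{L:cut}
Let $f$ be a minimal map of a continuum $X$. Then $X$ has no cut point, and no fibre of an iterate of $f$ separates $X$.
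\end{lemma}

\begin{proof}
Suppose that $c$ is a cut point. Write $X=A\cup B$, where $A,B$ are nondegenerate continua with $A\cap B=\{c\}$. Since $f$ has no fixed point, we may assume that $f(c)\in A\setminus\{c\}$. Let $r\colon X\to A$ be the retraction sending $B$ to $c$, and put $k=r\circ f|_A$.

There is $N$ such that every $f$-orbit enters the open set $B\setminus\{c\}$ within $N$ steps. So every $k$-orbit passes through $c$ within $N$ steps. Hence the connected set $k^N(A)$ is finite. It is therefore a single point $a$, and $k(a)=a$. Since $k(c)=f(c)\ne c$, we have $a\ne c$. But then $f(a)=a$, a contradiction.

Now let $F$ be a fibre of $f^n$ and let $\kappa\colon X\to Y$ collapse $F$ to a point. Then $f^n=\lambda\circ\kappa$ for some map $\lambda$. The map $\kappa\circ\lambda$ is a factor of $f^n$, so it is minimal. Thus $Y$ has no cut point, and $F$ does not separate $X$.
\end{proof}

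\begin{lemma}\label{L:degree}
Let $f$ be a minimal map of a continuum $X$ with a free disc $D$. If $x\in D\cap X_0$ and $f^n(x)\in D$, then the local degree of $f^n$ at $x$ is $1$.
\end{lemma}

\begin{proof}
Since $x$ is the only $f^n$-preimage of $f^n(x)$, there is an open disc $E\subseteq D$ around $f^n(x)$ with $W=f^{-n}(E)\subseteq D$. The map $f^n\colon W\to E$ is a proper surjection with nowhere dense fibres.

Suppose that a component of a fibre $F$ separates the plane $D$, and let $B$ be one of its bounded complementary domains. Then $B\setminus F$ is a nonempty proper clopen subset of $X\setminus F$, contrary to Lemma~\ref{L:cut}. So all components of fibres are cell-like.

By Lemma~\ref{L:moore}, the middle space of $f^n|_W$ is a surface and the monotone part has degree $1$. The light part is almost one-to-one, because $X_0$ is dense. By Lemma~\ref{L:bot} it is a homeomorphism onto $E$.
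\end{proof}

\section{Resolutions (proof of Theorem A)}\label{S:resol}

In this section $f$ is a minimal map of a continuum $X$ and $D$ is a free disc of $X$. We fix $N$ such that any $N$ consecutive points of any orbit include a point of $D$.

\begin{definition}
A \emph{resolution} of an open set $U\subseteq X$ is a proper light surjection $\nu\colon S\to U$, where $S$ is a surface, with the following properties.
\begin{enumerate}
\item[(R1)] Every point of $U\cap X_0$ has exactly one preimage. These preimages, called \emph{regular points}, are dense in $S$.
\item[(R2)] If $s$ is regular, $n\ge0$ and $f^n(\nu(s))\in D$, then the local degree of $f^n\circ\nu$ at $s$ is $1$.
\end{enumerate}
\end{definition}

A regular point is the only preimage of its image under $f^n\circ\nu$, so (R2) makes sense. By Lemma~\ref{L:degree}, the identity of $D$ is a resolution. By Lemma~\ref{L:bot},
\begin{equation}\label{E:overD}
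 \text{a resolution of $U$ is a homeomorphism over $U\cap D'$ for every free disc $D'$.}
\end{equation}

Two resolutions $\nu,\nu'$ \emph{agree over} an open set $W$ if there is a homeomorphism $\nu^{-1}(W)\to\nu'^{-1}(W)$ commuting with the maps to $W$. By (R1) such a homeomorphism is unique. Hence resolutions that agree over two open sets agree over their union.

A \emph{bubble} of a resolution $\nu\colon S\to U$ is a nonempty open set $B\subseteq S$ with compact closure such that $f(\nu(\partial B))$ is finite.

\begin{lemma}\label{L:bubble}
A resolution has at most $N$ pairwise disjoint bubbles.
\end{lemma}

\begin{proof}
Given a bubble $B$, choose a regular point $s\in B$ and $n=n(B)\in\{1,\dots,N\}$ with $f^n(\nu(s))\in D$. Put $\psi=f^n\circ\nu$. The set $D'=D\setminus\psi(\partial B)$ is $D$ with finitely many points removed. So it is connected, and it contains $\psi(s)$. The restriction of $\psi$ to $B\cap\psi^{-1}(D')$ is a proper map to $D'$, of degree $1$ by (R2). Thus $\psi(B)$ contains all but finitely many points of $D$.

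A point of $D\cap X_0$ has at most one preimage under $\psi$. Therefore disjoint bubbles have different numbers $n(B)$.
\end{proof}

Next we push a resolution forward. For an open set $U\subseteq X$ put
\[
 U^+=\{y\in X:\ f^{-1}(y)\subseteq U\}=X\setminus f(X\setminus U).
\]
This set is open, and $X^+=X$.

\begin{lemma}\label{L:push}
To every resolution $\nu\colon S\to U$ one can assign a resolution $\nu^+\colon S^+\to U^+$ in such a way that the following hold.
\begin{enumerate}
\item[(a)] If $\nu$ and $\nu'$ agree over $W$, then $\nu^+$ and $\nu'^+$ agree over $W^+$.
\item[(b)] If $U=X$ and $\chi(S^+)=\chi(S)$, then there is a cell-like map $\kappa\colon S\to S^+$ with $\nu^+\circ\kappa=f\circ\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_1=(f\circ\nu)^{-1}(U^+)$ and let $\phi\colon S_1\to U^+$ be the restriction of $f\circ\nu$. This is a proper surjection. It is injective on the dense set of regular points, so its fibres are nowhere dense. Call a component $C$ of a fibre \emph{bad} if $\cH^1(C)\ne0$. All other components are cell-like.

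\emph{The bad components form a locally finite family, and each has finite-dimensional cohomology.}
Since $\phi$ is proper, all fibres meeting a given compact set lie in the interior of one compact subsurface with boundary $K\subseteq S_1$. Let $C$ be a finite union of components of these fibres. Consider the exact sequence
\[
 \cH^1(K)\longrightarrow\cH^1(C)\longrightarrow\cH^2(K,C)=\cH^2_c(K\setminus C).
\]
The dimension of the last term is the number of components of $K\setminus C$ that miss $\partial K$. These components are disjoint bubbles. Lemma~\ref{L:bubble} gives $\dim\cH^1(C)\le\dim\cH^1(K)+N$, which proves the assertion.

\emph{Surgery.}
Let $C$ be a bad component and let $K$ be a compact connected subsurface with boundary containing $C$ in its interior. The noncompact surface $K\setminus C$ has compact boundary and finite-dimensional cohomology with compact supports. So it has a finite number $e(C)\ge1$ of ends, and each end has a neighbourhood which is a half-open annulus. Delete $C$ and add one point at each of these ends. Doing this for all bad components gives a surface $S_2$. Let $\phi_2\colon S_2\to U^+$ coincide with $\phi$ at the old points and send the points replacing $C$ to $\phi(C)$.

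Let $Q$ be the quotient of $S_1$ in which every bad component is collapsed to a point. The natural map $S_2\to Q$ is a proper finite-to-one surjection, and $\phi_2$ factors through it. Hence $\phi_2$ is a proper surjection. Moreover, $S_1\to Q$ is proper and monotone. It follows that the components of the fibres of $\phi_2$ are the added points and the components of fibres of $\phi$ that are not bad. All of them are cell-like.

Let $S^+$ be the middle space of $\phi_2$ and let $\nu^+$ be its light part. By Lemma~\ref{L:moore}, $S^+$ is a surface homeomorphic to $S_2$.

\emph{The map $\nu^+$ is a resolution.}
The fibres of $\phi$ over $U^+\cap X_0$ are exactly the regular points of $S_1$, which gives (R1). If $s\in S_1$ is regular, then $\phi(s)$ has an open neighbourhood whose preimage contains no bad component. On that preimage we have $f^{n+1}\circ\nu=(f^n\circ\nu^+)\circ\kappa$, where $\kappa$ is a cell-like map. Since $\kappa$ has local degree $1$ at $s$, property (R2) for $\nu^+$ follows from (R2) for $\nu$.

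Over $W^+$ the construction uses only the restriction of $\nu$ over $W$, and its result involves no choices. This proves (a).

If $U=X$, then $S_1=S$ is compact, and additivity of the Euler characteristic gives
\[
 \chi(S^+)=\chi(S_2)=\chi(S)+\sum_{C\text{ bad}}\bigl(e(C)-1+\dim\cH^1(C)\bigr).
\]
Every summand is positive. So if $\chi(S^+)=\chi(S)$, then there are no bad components, $S_2=S$, and the monotone part of $\phi$ is the map required in (b).
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $U_0=D$ and $U_{k+1}=D\cup U_k^+$. A point $y$ belongs to $U_k$ if and only if every orbit segment of $k+1$ points ending at $y$ meets $D$. Hence $U_N=X$.

We first show that every $U_k$ has a resolution. For $U_0$ take the identity. If $\nu$ is a resolution of $U_k$, then $\nu^+$ is a homeomorphism over $D\cap U_k^+$ by \eqref{E:overD}. Glue $D$ to $S^+$ along this homeomorphism. The resulting space maps to $U_{k+1}$, and this map is the identity over $D$ and is $\nu^+$ over $U_k^+$. So the space is Hausdorff, it is a surface, and the map is a resolution of $U_{k+1}$.

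Let $\nu_0$ be a resolution of $X$ and put $\nu_{k+1}=\nu_k^+$. By \eqref{E:overD}, any two resolutions of $X$ agree over $D$. If $\nu_k$ and $\nu_{k+1}$ agree over $U_k$, then $\nu_{k+1}$ and $\nu_{k+2}$ agree over $U_k^+$ by Lemma~\ref{L:push}(a), and hence over $U_{k+1}$. By induction, $\nu_N$ and $\nu_N^+$ agree over all of $X$.

Denote $\nu_N$ by $p\colon\Sigma\to X$. The surface $\Sigma$ is compact, and $\Sigma^+$ is homeomorphic to $\Sigma$ over $X$. So Lemma~\ref{L:push}(b) applies and gives a cell-like map $g\colon\Sigma\to\Sigma$ with $p\circ g=f\circ p$.

A nonempty closed $g$-invariant set is mapped by $p$ onto $X$. It therefore contains all regular points, and so equals $\Sigma$. Thus $g$ is minimal. If $\Sigma$ has $m$ components, then each of them is $g^m$-invariant. Since $f^m$ is minimal, the same argument shows that $m=1$. By Lemma~\ref{L:moore}, $g$ is a homotopy equivalence, and it has no periodic point. By Lemma~\ref{L:fuller}, $\Sigma$ is the torus or the Klein bottle.

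Suppose that $p(s)=p(s')$. For some $n<N$ the point $p(g^n(s))=p(g^n(s'))$ lies in $D$, and $p$ is injective over $D$. Hence $g^N(s)=g^N(s')$. So $g^N=q\circ p$ for a continuous surjection $q\colon X\to\Sigma$. Now
\[
 p\circ q\circ p=f^N\circ p,\qquad q\circ f\circ p=g^{N+1}=g\circ q\circ p,
\]
and the surjection $p$ can be cancelled. The assertions about $p$ hold because it is a resolution.
\end{proof}

\section{Minimal polyhedra (proof of Theorem B)}\label{S:poly}

For the existence part we blow up a backward orbit. This is a familiar source of non-invertible minimal maps; compare \cite{KST01}, \cite{BKS} and \cite{BK}.

\begin{lemma}\label{L:exist}
Let $\Sigma$ be the torus or the Klein bottle and let $T\subseteq\Sigma$ be a nowhere dense cell-like continuum. Then some minimal map of $\Sigma$ is constant on $T$.
\end{lemma}

\begin{proof}
Let $h$ be a minimal homeomorphism of $\Sigma$; for the Klein bottle see \cite{Pa}. By Lemma~\ref{L:moore} there is a surjection $\kappa\colon\Sigma\to\Sigma$ whose only nondegenerate fibre is $T=\kappa^{-1}(z)$. (If $T$ is a point, there is nothing to prove.) Let
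\[
 Z=\{(s_i)_{i\ge0}:\ s_i\in\Sigma,\ \kappa(s_{i+1})=h(\kappa(s_i))\text{ for all }i\},
\]
and let $g\colon Z\to Z$ be the shift. A point of $Z$ has at most one coordinate in $T$.

The map $(s_i)\mapsto\kappa(s_0)$ is a factor map onto $(\Sigma,h)$. Its fibres are singletons except over the backward orbit of $z$. Since $T$ is nowhere dense, the singleton fibres are dense in $Z$. Every nonempty closed invariant set contains them, so $g$ is minimal.

The projection of $Z$ to the first $n+1$ coordinates is $\Sigma$ with the points $z,\dots,h^{-n}(z)$ replaced by copies of $T$. Near each of these copies it looks like the domain of $\kappa$, so it is a surface. The bonding maps between these surfaces are cell-like. By Lemmas~\ref{L:moore} and~\ref{L:brown}, $Z$ is a surface.

The projection $\theta\colon Z\to\Sigma$ to the coordinate $s_0$ is cell-like and is injective over $T$. Apply Lemma~\ref{L:moore} to $\theta$ over $\Sigma\setminus T$, with $\varepsilon$ equal to half the distance from $T$. The resulting homeomorphism, extended by $\theta$ over $T$, is a homeomorphism of $Z$ onto $\Sigma$ that carries $\theta^{-1}(T)$ onto $T$. Finally, $g$ is constant on $\theta^{-1}(T)$.
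\end{proof}

For the converse we need to know which arcs a minimal map can identify.

\begin{lemma}\label{L:arcs}
Let $G$ be a minimal cell-like map of a closed surface $\Sigma$. Let $\gamma_1,\gamma_2\colon[0,1]\to\Sigma$ be disjoint arcs with $G\circ\gamma_1=G\circ\gamma_2$. Then $G\circ\gamma_1$ is constant.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subinterval, we may assume that the path $G\circ\gamma_1$ has distinct end points $y_0,y_1$ and meets them only at its ends. Let $A$ be its image. Put $F=G^{-1}\{y_0,y_1\}$, and let $C$ be the union of $F$ and the two arcs. By Lemma~\ref{L:min}, $G^{-1}(A)$ is nowhere dense, so it has dimension at most one. Consider the maps
\[
 \cH^1(A,\{y_0,y_1\})\longrightarrow\cH^1(G^{-1}(A),F)\longrightarrow\cH^1(C,F)=\mathbb Z_2\oplus\mathbb Z_2 .
\]
The first is an isomorphism by the Vietoris--Begle theorem. The second is onto because $\cH^2(G^{-1}(A),C)=0$. But the composition takes values in the diagonal, since $G\circ\gamma_1=G\circ\gamma_2$. This is a contradiction.
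\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p\colon\Sigma\to X$ exhibit $X$ as a pinched torus or Klein bottle, with tree $T$. By Lemma~\ref{L:exist} there is a minimal map $g$ of $\Sigma$ which is constant on $T$. Then $g=q\circ p$ for some map $q$. The selfmap $p\circ q$ of $X$ is a factor of $g$, so it is minimal.

Conversely, let $f$ be a minimal map of $X$. Take $\Sigma,g,p,q,N$ from the proof of Theorem~A. The map $G=g^N=q\circ p$ is minimal and cell-like, and its fibres are nowhere dense. A one-dimensional continuum with $\cH^1=0$ contains no circle, so no fibre of $G$ contains a circle. Fix a triangulation of $X$.

If $s$ is a regular point, then $G^{-1}(G(s))=\{s\}$ and $q^{-1}(G(s))=\{p(s)\}$. The local degree of $G$ at $s$ is $1$, so $H_2(X,X\setminus\{p(s)\};\mathbb Z_2)\ne0$. The points $p(s)$ are dense in $X$. Hence every maximal simplex is a triangle.

Let $\Delta$ be a triangle. Over its interior $p$ has a continuous inverse. The cluster set of this inverse at a point of $\partial\Delta$ is a continuum in a fibre of the light map $p$, so it is a point. Thus the inverse extends to a continuous \emph{lift} $\Delta\to\Sigma$. A light map of a compact space does not lower dimension, so the preimage of the $1$-skeleton is nowhere dense. Therefore the lifts of the triangles cover $\Sigma$.

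Let $X_1$ be the set of points of $X$ that lie in no free disc. It consists of some vertices and edges. The map $p$ is injective over $X\setminus X_1$, and $\Gamma=p^{-1}(X_1)$ is a finite union of lifts of vertices and edges.

We claim that $q$ is constant on every edge $e\subseteq X_1$. Let $Y\subseteq e$ be the closed set on which all lifts of $e$ coincide. It contains no interval, for otherwise $p$ would be a homeomorphism over a neighbourhood of a point of $e$. By Lemma~\ref{L:arcs}, $q$ is locally constant on $e\setminus Y$. Suppose that $Y$ has more than one point. Then some component of $e\setminus Y$ has both its ends in $Y$. Over the closure of this component, two lifts differ somewhere but agree at both ends, so their union contains a circle. This circle lies in a fibre of $G$, which is impossible. So $Y$ has at most one point, and the claim follows.

Consequently $G(\Gamma)$ is finite, and $\Gamma$ contains no circle. Being a finite union of arcs and points, $\Gamma$ is a finite forest. Join its components by arcs to obtain a finite tree $T\supseteq\Gamma$ in $\Sigma$ (if $\Gamma$ is empty, let $T$ be a point). Then $p^{-1}(p(s))=\{s\}$ for all $s\notin T$.
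\end{proof}

\begin{corollary}\label{C:sets2}
Let $P$ be a compact triangulated polyhedron of dimension at most two. Let $M$ be a minimal set of a map $f\colon P\to P$, with nonempty interior in $P$. Then $M$ is finite, or a finite disjoint union of circles, or a subcomplex each of whose components is a pinched torus or a pinched Klein bottle. If $P$ is a connected $2$-manifold, possibly with boundary, then $M=P$.
\end{corollary}

\begin{proof}
The interior of $M$ contains an isolated point, a free interval or a free disc. In the first case $M$ is finite, and in the second it is a finite union of circles by \cite{DSS}.

In the third case, by \eqref{E:cover}, $M$ has finitely many components, say $n$. They are cyclically permuted, and $f^n$ is minimal on each of them. Apply Theorem~A to $f^n$ on the component containing the disc. The degree one map $g^{N+1}=q\circ f^n\circ p$ factors through every component of $M$. So every component is two-dimensional and therefore has a free disc.

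Let $p\colon\Sigma\to M'$ be the map given by Theorem~A for a component $M'$. Let $W\subseteq P$ be a connected open set which is a surface. By Lemma~\ref{L:bot}, the closed subset $M'\cap W=p(p^{-1}(W))$ of $W$ is open. So $M'$ contains $W$ or misses it. Since the preimage of the $1$-skeleton is nowhere dense in $\Sigma$, it follows that $M'$ is a union of triangles, and Theorem~B applies to it. For the last assertion, let $W$ be the interior of the manifold $P$.
\end{proof}

\section{Families of subcontinua and almost periodicity}\label{S:families}

In this section $f$ is a minimal map of a nondegenerate continuum $X$, and $O\subseteq X$ is a nonempty open Suslinian set. Fix a nonconstant continuous function $\varphi\colon X\to[0,1]$ vanishing outside $O$.

Let $C(X)$ be the compact space of subcontinua of $X$ with the Hausdorff metric. The map $f$ acts continuously on $C(X)$, and hence also on its closed subsets. By a \emph{family} we mean a nonempty closed subset of $C(X)$. For $K\in C(X)$ let $\omega(K)$ be the oscillation of $\varphi$ on $K$, and put
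\[
 \omega_n(K)=\frac1n\sum_{i=0}^{n-1}\omega(f^i(K)),\qquad
 \sigma_n(x,y)=\frac1n\sum_{i=0}^{n-1}\bigl|\varphi(f^i(x))-\varphi(f^i(y))\bigr| .
\]
These functions are continuous, $\sigma_n$ is a pseudometric, and $\omega_n(K)\ge\sigma_n(x,y)$ whenever $x,y\in K$.

\begin{lemma}\label{L:intersect}
If a family $\FF$ has a member $K$ with $\omega(K)>0$, then $\FF$ has a nonempty relatively open subset any two members of which intersect.
\end{lemma}

\begin{proof}
Suppose not. Disjointness of two continua is an open condition. So every nonempty open $\OO\subseteq\FF$ contains the closures of two nonempty open sets $\OO_0,\OO_1$ such that each member of $\OO_0$ is disjoint from each member of $\OO_1$. Start with $\OO=\{K\in\FF:\omega(K)>0\}$ and iterate. The branches of the resulting binary tree give uncountably many pairwise disjoint continua with $\omega>0$. Each of them is nondegenerate and meets $O$, so it contains a nondegenerate subcontinuum of $O$. This is impossible.
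\end{proof}

For $J\ge1$ put
\[
 \LL_J=\{K\in C(X):\ K\cap f^d(K)\ne\emptyset\text{ for some }1\le d\le J\}.
\]
This is an invariant family. Note that $K\cap f^d(K)\ne\emptyset$ means that $K$ contains a pair of points $w,f^d(w)$.

Since $f^d$ is minimal, the function $|\varphi-\varphi\circ f^d|$ is not identically zero. Every orbit visits every nonempty open set with bounded gaps. So for each $J$ there is $c>0$ such that, for all sufficiently large $n$,
\begin{equation}\label{E:apart}
 \sigma_n(x,f^d(x))\ge4c\qquad\text{for all } x\in X \text{ and } 1\le d\le J .
\end{equation}

\begin{definition}
A family $\FF$ is \emph{live} if it is invariant and carries an invariant probability measure $\mu$ with $\int\omega\,d\mu>0$. It is \emph{graded} if, whenever $x\in K\in\FF$, there is a compact connected set $\mathcal C\subseteq\FF$ that contains $\{x\}$ and $K$ and consists of sets $L$ with $x\in L\subseteq K$.
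\end{definition}

By the Krylov--Bogolyubov argument, an invariant family is live if, for some $c>0$, it has members with $\omega_n\ge c$ for arbitrarily large $n$. In particular, by \eqref{E:apart}, the orbit closure of any member of $\LL_J$ is live.

The family $C(X)$ is live, since $f(X)=X$. It is graded because order arcs exist. The following operations produce graded families from graded ones: applying $f$; forming a union that is closed; keeping only the members contained in a given member; and passing to a Hausdorff limit. For the last one, take a convergent subsequence of the connected sets $\mathcal C$.

A set of positive integers is \emph{syndetic} if it is infinite and has bounded gaps. The next proposition is the main step towards Theorem~C.

\begin{proposition}\label{P:ap}
For every $\varepsilon>0$ there is $\ell\ge1$ such that the set
\[
 R_\ell=\{d\ge1:\ \sigma_\ell(x,f^d(x))\le\varepsilon\text{ for all }x\in X\}
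\]
is syndetic.
\end{proposition}

\begin{proof}
Suppose that for some $\varepsilon>0$ no $R_\ell$ is syndetic. We shall find an orbit of an iterate of $f$ that is not dense.

\smallskip
\emph{Step 1. For every $\ell$, every live family has a member with $\omega_\ell>\varepsilon$.}

Let $\mu$ be an invariant measure on the family with $\int\omega\,d\mu>0$. By Lemma~\ref{L:intersect}, the support of $\mu$ has a nonempty relatively open subset $\OO$ whose members pairwise intersect. We have $\mu(\OO)>0$. By Khintchine's recurrence theorem, the set of $d$ with $\mu(\OO\cap f^{-d}\OO)>0$ is syndetic. So it contains some $d\notin R_\ell$.

Choose $K\in\OO$ with $f^d(K)\in\OO$. Then $K$ contains a pair $w,f^d(w)$. The open set of points $x$ with $\sigma_\ell(x,f^d(x))>\varepsilon$ is nonempty, so it contains some $f^i(w)$. Then $\omega_\ell(f^i(K))>\varepsilon$.

\smallskip
\emph{Step 2. There is a live graded family $\FF$ with no proper live graded subfamily.}

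Consider a chain of live graded families. Its intersection is invariant. It is the Hausdorff limit of a decreasing sequence from the chain, so it is graded. By Step~1 and compactness it has, for every $\ell$, a member with $\omega_\ell\ge\varepsilon$. So it is live, and Zorn's lemma applies. We fix such a family $\FF$.

\smallskip
\emph{Step 3. Let $c>0$. For all sufficiently large $n$, every $L\in\FF$ with $\omega_n(L)\ge c$ satisfies $f^n(L)\in\LL_n$.}

Otherwise, for infinitely many $n$, there is $L_n\in\FF$ with $\omega_n(L_n)\ge c$ and $f^n(L_n)\notin\LL_n$. The second condition implies that
\begin{equation}\label{E:disjoint}
 L_n,\ f(L_n),\ \dots,\ f^{n-1}(L_n)\quad\text{are pairwise disjoint.}
\end{equation}
Let $\HH_n=\{K\in\FF:K\subseteq L_n\}$, regarded as a point of the compact space of all subfamilies of $\FF$. Along a subsequence, the measures
\[
 \frac1n\sum_{a=0}^{n-1}\delta_{f^a(\HH_n)}
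\]
converge to an invariant measure $\Lambda$. Every $\HH$ in the support of $\Lambda$ is a limit of families $f^a(\HH_n)$. So it is graded, and the union $\bigcup\HH$ of its members is itself a member of $\HH$.

Let $\FF'$ be the union of all families in the support of $\Lambda$. It is a closed, invariant and graded subfamily of $\FF$. The continuous equivariant map $\HH\mapsto\bigcup\HH$ sends $\Lambda$ to an invariant measure $\mu$ on $\FF'$ with $\int\omega\,d\mu\ge c$. Thus $\FF'$ is live, and so $\FF'=\FF$.

Let $\OO$ be any nonempty relatively open subset of $\FF$. The subfamilies that meet $\OO$ form an open set. Since $\FF'=\FF$, this open set meets the support of $\Lambda$, so it has positive measure. Hence, for some $n$, the family $f^a(\HH_n)$ meets $\OO$ for at least two values of $a<n$. By \eqref{E:disjoint}, $\OO$ has two disjoint members. This contradicts Lemma~\ref{L:intersect}.

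\smallskip
\emph{Step 4. Construction of an orbit avoiding an open set.}

By Step~3 there is $J$ such that $f^J(L)\in\LL_J$ whenever $L\in\FF$ and $\omega_J(L)\ge\varepsilon$. Put $\GG=\FF\cap\LL_J$. It is nonempty by Step~1. Take $c$ from \eqref{E:apart} for this $J$. Fix $n$ so large that \eqref{E:apart} and the conclusion of Step~3 both hold for $c$ and $n$.

Every member of $\FF\cap\LL_n$ has a live orbit closure. By Step~1, one of its iterates satisfies the open condition $\omega_J>\varepsilon$. By compactness there is $t$ such that this always happens within $t$ steps. Since $\GG$ is invariant, we get $f^{t+J}(\FF\cap\LL_n)\subseteq\GG$. With $m=n+t+J$, it follows that
\begin{equation}\label{E:return}
 L\in\FF,\quad\omega_n(L)\ge c\quad\Longrightarrow\quad f^m(L)\in\GG .
\end{equation}

Fix $x_0\in X$ and let $U=\{x:\sigma_n(x,x_0)<c\}$. This is a nonempty open set. We claim that every $K\in\GG$ contains some $L\in\FF$ with $L\cap U=\emptyset$ and $\omega_n(L)\ge c$.

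By \eqref{E:apart}, $K$ contains two points at $\sigma_n$-distance at least $4c$. If $K$ misses $U$, take $L=K$. Otherwise, let $w$ be one of these two points with $\sigma_n(w,x_0)\ge2c$. The continuous function $L\mapsto\min_{x\in L}\sigma_n(x,x_0)$ is at least $2c$ at $\{w\}$ and less than $c$ at $K$. Since $\FF$ is graded, it takes the value $c$ at some $L\in\FF$ with $w\in L\subseteq K$. This $L$ misses $U$ and contains a point at $\sigma_n$-distance at least $c$ from $w$. The claim is proved.

The claim and \eqref{E:return} give continua $L^{(0)},L^{(1)},\dots$, all disjoint from $U$, with $L^{(i+1)}\subseteq f^m(L^{(i)})$. By compactness there is a point $x$ with $f^{im}(x)\in L^{(i)}$ for every $i$. Its $f^m$-orbit misses $U$, contrary to Lemma~\ref{L:min}.
\end{proof}

\section{The circle factor (proof of Theorem C)}\label{S:susl}

We keep the notation of the previous section and put $\rho=\limsup_n\sigma_n$.

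\begin{lemma}\label{L:rho}
The function $\rho$ is a continuous pseudometric on $X$. It satisfies $\rho(f(x),f(y))=\rho(x,y)$ and $\rho(x,f(x))>0$ for all $x,y$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{E:apart}, so only continuity needs a proof. Given $\varepsilon>0$, take $\ell$ from Proposition~\ref{P:ap}. Choose $b$ such that every $t\ge0$ is within $b$ of some $d\in R_\ell$. Let $n\ge b/\varepsilon$ be a positive multiple of $\ell$. Then $\sigma_n(x,f^d(x))\le\varepsilon$ for all $x\in X$ and $d\in R_\ell$. Hence, for every $t\ge0$ and a suitable $d\in R_\ell$,
\[
 \sigma_n(f^t(x),f^t(y))\le\sigma_n(f^d(x),f^d(y))+b/n\le\sigma_n(x,y)+3\varepsilon .
\]
It follows that $\rho\le\sigma_n+3\varepsilon$. So $\rho<4\varepsilon$ near the diagonal, and the triangle inequality gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Y$ be the compact metric space obtained by identifying points at $\rho$-distance zero. It is nondegenerate, and $f$ induces an isometry of $Y$. Factor the quotient map as $\lambda\circ\pi$, with $\pi\colon X\to H$ monotone and $\lambda\colon H\to Y$ light. Then $f$ induces a minimal map $h$ of the continuum $H$.

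Let $r>0$. Choose a closed ball $B\subseteq O$, $B\ne X$, of $\rho$-diameter at most $r$. Every component of $B$ meets $\partial B$. So the components meeting the interior of $B$ are nondegenerate, and there are only countably many of them. By Baire's theorem one of them has nonempty interior. By \eqref{E:cover}, $X$ is a finite union of continua of $\rho$-diameter at most $r$.

Let $\eta>0$. Since $\lambda$ is light and $C(H)$ is compact, there is $r>0$ such that every subcontinuum of $H$ whose image in $Y$ has diameter at most $2r$ has diameter less than $\eta$. Cover $H$ by finitely many continua whose images in $Y$ have diameter at most $r$. As $\eta$ is arbitrary, this shows that $H$ is locally connected. Moreover, any two sufficiently close points of $H$ lie in the union of two intersecting members of this cover. All $h$-iterates of such a union have diameter less than $\eta$. Thus $h$ is equicontinuous.

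A minimal equicontinuous map is conjugate to a rotation of a compact abelian group. By Lemma~\ref{L:pontr}, we may assume that $H$ is a product of circles and $h$ is a rotation. Suppose that there are at least two circles in the product, and let $H_1\subsetneq H$ be one of them. The preimages under $\pi$ of the cosets of $H_1$ are pairwise disjoint nondegenerate continua. They are nowhere dense by \eqref{E:cover}, because finitely many cosets cannot cover $H$. By Baire's theorem uncountably many of them meet $O$, which is impossible. So $H$ is a circle and $h$ is an irrational rotation.

The fibres of $\pi$ are continua, and they are nowhere dense by \eqref{E:cover}. Only countably many nondegenerate fibres meet $O$. The surjection $f$ maps each fibre onto a fibre. Hence, by \eqref{E:cover}, every fibre is the image, under an iterate of $f$, of a fibre meeting $O$. So only countably many fibres are nondegenerate. In particular, the singleton fibres are dense in $X$.

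Finally, let $X$ be arcwise connected or have a free interval. Then some arc $A\subseteq X$ is not contained in a fibre, so $\pi(A)$ contains an open interval $I$. The arc $A$ contains all singleton fibres over $I$. Being closed, it contains the open set $\pi^{-1}(I)$. The fibres over $I$ are thus subcontinua of $A$ with empty interior in $A$, so they are points. All other fibres are their images under iterates of $f$. Therefore $\pi$ is injective.
\end{proof}

Following \cite{BDHSS}, a \emph{cantoroid} is a compact space without isolated points in which the degenerate components are dense. We conclude with an extension of \cite[Theorem~B]{DSS}. The treatment of the disconnected case follows the proof given there.

\begin{corollary}\label{C:sets1}
Let $M$ be a minimal set of a selfmap $f$ of a compact space, and assume that $M$ meets an open Suslinian set $O$. Then exactly one of the following holds.
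\begin{enumerate}
\item[(1)] $M$ is finite.
\item[(2)] $M$ is a cantoroid.
\item[(3)] $M$ has finitely many components, say $n$, and they are cyclically permuted by $f$. On each of them $f^n$ is a monotone extension of an irrational rotation with only countably many nondegenerate fibres.
\end{enumerate}
\end{corollary}

\begin{proof}
The three cases exclude each other. Suppose first that some component of $M$ has nonempty interior in $M$. By \eqref{E:cover}, $M$ has finitely many components $M^0,\dots,M^{n-1}$, numbered so that $f(M^j)=M^{j+1\bmod n}$ and $M^0$ meets $O$. The map $f^n$ is minimal on each of them. If $M^0$ is a point, we have (1). Otherwise let $\pi$ be given by Theorem~C for $f^n$ on $M^0$. On $M^j$ use the factor map $\pi\circ f^{n-j}$. Its fibres are the $f^j$-images of the fibres of $\pi$, so we have (3).

Now suppose that all components are nowhere dense in $M$. Then $M$ has no isolated point. Only countably many nondegenerate components meet $O$. By Lemma~\ref{L:min} and Baire's theorem, there is a point $z\in M\cap O$ which is a component of $M$ and has a unique preimage $z_k\in M$ under every $f^k$. Each $\{z_k\}$ is a union of components, hence a component. The points $z_k$ are dense in $M$, because long orbit segments meet every nonempty open subset of $M$. So we have (2).
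\end{proof}

\end{document}
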